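# Approximate Consistency and Logarithmic Locality

Claude

*Autonomous unpublished manuscript*

*From Noisy Marginals to Non-Signaling Proofs*

## Introduction

A probability distribution on a large set $\Omega$ of binary variables can rarely be handled as a whole. It is often replaced by a *$k$-local family* $p=(p_\alpha)$, made of one distribution on $\{0,1\}^\alpha$ for each subset $\alpha\subseteq\Omega$ of at most $k$ variables. The family is *consistent* when $p_\beta$ is the marginal of $p_\alpha$ for all $\beta\subseteq\alpha$. Consistent families are the points of the local polytope in statistical inference, the solutions of the Sherali–Adams hierarchy in optimisation [12], and the *non-signaling functions* of the theory of proof systems [4, 8].

Families produced by a test or a reduction usually satisfy these equations only up to an error. Writing $\|\cdot\|$ for total variation distance, we call $p$ *$\varepsilon$-consistent* when:

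$$\|(p_\alpha)_{|\beta}-p_\beta\|\le\varepsilon\qquad\text{for all }\beta\subseteq\alpha$$

The *rounding problem* asks for an exactly consistent family $q$, possibly of smaller locality $\ell$, which stays close to $p$ however large $\Omega$ may be. Closeness is measured on sets of at most $r$ variables:

$$d_r(p,q)=\max_{|\alpha|\le r}\|p_\alpha-q_\alpha\|$$

Chiesa, Manohar and Shinkar [4] obtained $d_k(p,q)=O(4^k\varepsilon)$. Applied to a restriction of $p$, their bound saves a locality of order $\log(1/\varepsilon)$, which does not grow with $k$. The robustness estimate of Buhrman, Fehr and Schaffner [3] has a constant depending on the underlying game.

Jahanara, Koroth and Shinkar [7] proposed that much more should hold. In our notation, their *rounding hypothesis* asks for a constant $c>0$ and a function $\varepsilon'(\varepsilon)$ tending to $0$ with $\varepsilon$, such that every $\varepsilon$-consistent and almost linear $k$-local family on $\Omega=\mathbb F_2^N$ is within $d_4$-distance $\varepsilon'$ of a consistent family of locality $k^c$. Under this hypothesis, they showed a variant of the repeated Hadamard PCP to be sound against non-signaling strategies of constant locality.

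We show that the hypothesis is false, and that **the locality which survives rounding is of order $\log(k/\varepsilon)$**, as long as this does not exceed $k$.

On the positive side, theorem 2.1 rounds any $\varepsilon$-consistent family to locality $\ell$ with:

$$d_\ell(p,q)\le\min\Big(2^{\ell+1}\varepsilon,\;\;2\varepsilon+\frac{5\cdot2^\ell}{\sqrt{\lfloor k/\ell\rfloor}}\Big)$$

The first term improves on [4]. The second shows that a large locality may be spent to remove inconsistency: for fixed $\varepsilon$, one reaches $\ell=(\frac12-o(1))\log_2k$ at the price of an error $2\varepsilon+o(1)$.

On the negative side, theorem 3.1 constructs $\varepsilon$-consistent and exactly linear families for which:

$$d_3(p,q)>2^{-24}\qquad\text{whenever $q$ is consistent of locality }\ell\ge C\log(k/\varepsilon)$$

This excludes the locality $k^c$, and any locality growing faster than $\log k$. The same threshold holds for quantum marginals. We also deduce that the Hadamard verifier for quadratic systems in $N$ unknowns is fooled by exactly non-signaling strategies of locality $(1-o(1))\log_2\log_2N$. We do not decide whether the repeated verifier of [7] is sound, nor the constant in front of the logarithm.

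$$*\quad*\quad*$$

Chapter 1 describes the linear inequalities satisfied by consistent families, and shows that each has a certificate of size independent of $\Omega$. Chapter 2 samples this certificate until it fits in a single set of $k$ variables, which proves the rounding theorem. Chapter 3 builds the counterexample from linear forms on matrices which vanish in low rank. Its first three sections can be read on their own.

**Notations**

- $\Omega$ is a finite set, and $X_k$ is the set of its subsets of size at most $k$.
- $E_\alpha=\{0,1\}^\alpha$ is the set of configurations on $\alpha$.
- $\chi_\beta(x)=(-1)^{\sum_{i\in\beta}x_i}$ is the character of $\beta$, viewed on any $E_\alpha$ with $\alpha\supseteq\beta$.
- $\Gamma_\ell$ is the polytope of consistent $\ell$-local families.
- $d_\ell(p,\Gamma_\ell)$ is the minimum of $d_\ell(p,q)$ over $q\in\Gamma_\ell$.

## Chapter 1. Certificates

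This chapter turns the rounding problem into a statement about inequalities. An inequality valid on $\Gamma_\ell$ is certified by moving energy between regions until the inequality holds region by region. This duality is classical in max-sum inference [14].

We use it in the homological form of Peltre [10], where such moves are the boundaries of currents, and we expand currents in characters as in Matúš's decomposition of interactions [9]. Section 1 recalls what we need with proofs. Section 2 bounds the size of the current.

### 1.1 Potentials and Currents

**Definition 1.1.** A *potential* is a collection of functions $h_\alpha:E_\alpha\to\mathbb R$ indexed by $\alpha\in X_\ell$. Its pairing with a local family and its *value* are:

$$\langle p,h\rangle=\sum_{\alpha\in X_\ell}\mathbb E_{p_\alpha}[h_\alpha]\qquad\text{and}\qquad\omega(h)=\max_{q\in\Gamma_\ell}\langle q,h\rangle$$

We call $h$ *normalised* when $h_\alpha\ge0$ for all $\alpha$ and $\sum_\alpha\max h_\alpha\le1$.

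A normalised potential satisfies $0\le\omega(h)\le1$.

**Definition 1.2.** A *current* is a collection of real numbers $c_{\alpha\beta}$, indexed by $\varnothing\neq\beta\subseteq\alpha\in X_\ell$, which obeys the conservation law:

$$\sum_{\alpha\supseteq\beta}c_{\alpha\beta}=0\qquad\text{for every }\beta\tag{1.1}$$

Its *boundary* is the potential $(\partial c)_\alpha=\sum_{\beta}c_{\alpha\beta}\,\chi_\beta$.

**Proposition 1.3.** *An $\ell$-local family $q$ is consistent if and only if $\langle q,\partial c\rangle=0$ for every current $c$. If $p$ is $\varepsilon$-consistent, then $|\langle p,\partial c\rangle|\le2\varepsilon\sum_{\alpha,\beta}|c_{\alpha\beta}|$.*

*Proof.* By (1.1), any family $p$ satisfies:

$$\langle p,\partial c\rangle=\sum_{\alpha,\beta}c_{\alpha\beta}\big(\mathbb E_{p_\alpha}[\chi_\beta]-\mathbb E_{p_\beta}[\chi_\beta]\big)$$

This gives the bound, and the vanishing on consistent families.

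If $q$ is inconsistent, then $(q_\alpha)_{|\alpha'}$ and $q_{\alpha'}$ differ for some $\alpha'\subsetneq\alpha$. They therefore differ on some character $\chi_\beta$ with $\varnothing\ne\beta\subseteq\alpha'$. The current with only two entries $c_{\alpha\beta}=1$ and $c_{\alpha'\beta}=-1$ pairs non-trivially with $q$. ∎

### 1.2 Duality

We use the minimax theorem in the following form [13]: for a bi-affine function on a product of two finite-dimensional convex sets, one of which is compact, the supremum and the infimum commute.

**Proposition 1.4.** *For every $k$-local family $p$ with $k\ge\ell$:*

$$d_\ell(p,\Gamma_\ell)=\max_{h\text{ normalised}}\big(\langle p,h\rangle-\omega(h)\big)$$

*Proof.* The distance $\|p_\alpha-q_\alpha\|$ is the maximum of $\mathbb E_{p_\alpha}[f]-\mathbb E_{q_\alpha}[f]$ over $0\le f\le1$. Hence $d_\ell(p,q)$ is the maximum of $\langle p,h\rangle-\langle q,h\rangle$ over the compact convex set of normalised potentials. Exchange this maximum with the minimum over $q\in\Gamma_\ell$. ∎

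**Proposition 1.5** (Certificates). *For every normalised potential $h$, there exist a current $c$ and numbers $\omega_\alpha\ge0$ such that:*

$$h_\alpha+(\partial c)_\alpha\le\omega_\alpha,\qquad\sum_\alpha\omega_\alpha=\omega(h),\qquad|c_{\alpha\beta}|\le\omega_\alpha\tag{1.2}$$

*Proof.* For any current $c$, let $\omega_\alpha(c)=\max\,(h+\partial c)_\alpha$. By proposition 1.3, the infimum of $\langle q,\partial c\rangle$ over currents is $0$ when $q$ is consistent and $-\infty$ otherwise. Letting $q$ range over all $\ell$-local families, the minimax theorem gives:

$$\omega(h)=\max_q\,\inf_c\,\langle q,h+\partial c\rangle=\inf_c\,\sum_\alpha\omega_\alpha(c)$$

The function $\omega_\alpha(c)-(\partial c)_\alpha$ is at least $h_\alpha$, so it is non-negative. Its uniform average is $\omega_\alpha(c)$, and its coefficient on $\chi_\beta$ is $-c_{\alpha\beta}$. The Fourier coefficients of a non-negative function are bounded by its average, so $\omega_\alpha(c)\ge0$ and $|c_{\alpha\beta}|\le\omega_\alpha(c)$.

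The sublevel sets of $\sum_\alpha\omega_\alpha(c)$ are therefore compact, and the infimum is attained. ∎

## Chapter 2. Rounding

A certificate may involve arbitrarily many regions. Evaluating it on $p$ one region at a time loses $\varepsilon$ for each unit of current, hence $2^{\ell+1}\varepsilon$ in total.

We instead gather many randomly chosen regions into one set, and use $\varepsilon$-consistency only once on the whole current. The approximation of a sum by a random sample is Maurey's empirical method [11]. What makes it apply here is that the conservation law turns the sampled current into a sum of centred signs.

**Theorem 2.1** (Rounding). *Let $p$ be an $\varepsilon$-consistent $k$-local family, let $1\le\ell\le k$ and let $m=\lfloor k/\ell\rfloor$. Then:*[^1]

$$d_\ell(p,\Gamma_\ell)\le\min\Big(2^{\ell+1}\varepsilon,\;\;2\varepsilon+\frac{5\cdot2^\ell}{\sqrt m}\Big)$$

[^1]: For variables with values in $\mathbb F_2^b$, the same proof gives the same bound with $2^{b\ell}$ in place of $2^\ell$. Currents are then indexed by the non-trivial characters of $(\mathbb F_2^b)^\alpha$.

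### 2.1 Sampling a Certificate

Fix a normalised potential $h$ and a certificate (1.2). Write $\omega=\omega(h)$, $\mu_\alpha=\max h_\alpha$ and $B=2^{\ell+1}$.

Since $\sum_\alpha\omega_\alpha$ and $\sum_\alpha\mu_\alpha$ are both at most $1$, we may choose a probability distribution $\lambda$ on $X_\ell$ such that:

$$\lambda_\alpha\ge\tfrac12(\omega_\alpha+\mu_\alpha)$$

Regions with $\lambda_\alpha=0$ carry neither potential nor current.

**Definition 2.2.** A *sample* consists of $m$ independent triples $(\alpha_j,\beta_j,s_j)$, each drawn in two stages:

- draw $\alpha_j$ from $\lambda$;
- given $\alpha_j=\alpha$, let $\beta_j=\beta$ and $s_j=\operatorname{sign}(c_{\alpha\beta})$ with probability $|c_{\alpha\beta}|/(B\lambda_\alpha)$, and let $\beta_j=\varnothing$ and $s_j=0$ with the remaining probability.

We write $S=\bigcup_j\alpha_j$ and $S'=\bigcup_j\beta_j$.

The second stage is well defined, since $\sum_\beta|c_{\alpha\beta}|\le2^\ell\omega_\alpha\le B\lambda_\alpha$. Moreover $S'\subseteq S$ and $|S|\le m\ell\le k$.

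A sample defines three functions on $E_S$:

$$H=\frac1m\sum_j\frac{h_{\alpha_j}}{\lambda_{\alpha_j}},\qquad\Phi=\frac1m\sum_j\frac{(\partial c)_{\alpha_j}}{\lambda_{\alpha_j}},\qquad\Psi=\frac Bm\sum_js_j\,\chi_{\beta_j}$$

It also defines two numbers:

$$\hat\mu=\frac1m\sum_j\frac{\mu_{\alpha_j}}{\lambda_{\alpha_j}},\qquad\hat\omega=\frac1m\sum_j\frac{\omega_{\alpha_j}}{\lambda_{\alpha_j}}$$

These numbers are averages of $m$ independent variables with values in $[0,2]$, so their standard deviations are at most $1/\sqrt m$. Their means satisfy $\mathbb E\hat\mu\le1$ and $\mathbb E\hat\omega=\omega$. The certificate gives, at every point of $E_S$:

$$0\le H\le\hat\mu\qquad\text{and}\qquad H\le\hat\omega-\Phi\tag{2.1}$$

In the next two propositions, $x$ is drawn from $p_S$ once the sample has been chosen.

**Proposition 2.3.** *One has $\mathbb E[H(x)]\ge\langle p,h\rangle-\varepsilon$.*

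*Proof.* For a fixed sample, $\varepsilon$-consistency gives $\mathbb E_{p_S}[h_{\alpha_j}]\ge\mathbb E_{p_{\alpha_j}}[h_{\alpha_j}]-\varepsilon\mu_{\alpha_j}$. Divide by $\lambda_{\alpha_j}$ and average. ∎

**Proposition 2.4.** *One has $\mathbb E\big[\min(1,|\Phi(x)|)\big]\le\varepsilon+2B/\sqrt m$.*

*Proof.* We first compare $\Phi$ with $\Psi$. The law of $x$ depends only on the regions $\alpha_j$. Given these regions and $x$, the terms $Bs_j\chi_{\beta_j}(x)$ are therefore independent. They are bounded by $B$ and have means $(\partial c)_{\alpha_j}(x)/\lambda_{\alpha_j}$. Hence:

$$\mathbb E\,|\Phi(x)-\Psi(x)|\le B/\sqrt m\tag{2.2}$$

Next, let $x'$ be drawn from $p_{S'}$. For a fixed sample, the function $\min(1,|\Psi|)$ takes values in $[0,1]$ and depends only on the variables in $S'$. A single use of $\varepsilon$-consistency gives:

$$\mathbb E\big[\min(1,|\Psi(x)|)\big]\le\varepsilon+\mathbb E\,|\Psi(x')|\tag{2.3}$$

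Finally, the conservation law (1.1) shows that for every non-empty $\beta$:

$$\mathbb P(\beta_j=\beta,\,s_j=1)-\mathbb P(\beta_j=\beta,\,s_j=-1)=\frac1B\sum_{\alpha\supseteq\beta}c_{\alpha\beta}=0$$

Given the sets $\beta_j$, the signs $s_j$ are thus independent and centred. They are also independent of $x'$, whose law depends only on the $\beta_j$. It follows that $\mathbb E[\Psi(x')^2]\le B^2/m$. Together with (2.2) and (2.3), this proves the claim. ∎

### 2.2 The Rounding Theorem

*Proof of theorem 2.1.* By proposition 1.4, it suffices to bound $\langle p,h\rangle-\omega$ for normalised $h$.

Pairing (1.2) with $p$ and applying proposition 1.3 gives the first bound:

$$\langle p,h\rangle-\omega\le-\langle p,\partial c\rangle\le2\varepsilon\sum_\alpha2^\ell\omega_\alpha\le2^{\ell+1}\varepsilon$$

For the second, the inequalities (2.1) and $\omega\ge0$ imply:

$$H-\omega\le\min(1,|\Phi|)+(\hat\mu-1)_++|\hat\omega-\omega|$$

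The last two terms each have expectation at most $1/\sqrt m$. Propositions 2.3 and 2.4 then give:

$$\langle p,h\rangle-\omega\le2\varepsilon+\frac{2B+2}{\sqrt m}\le2\varepsilon+\frac{5\cdot2^\ell}{\sqrt m}$$

which is the second bound. ∎

**Corollary 2.5.** *If $0<\varepsilon\le1$ and $1\le\ell\le\min\big(k,\frac14\log_2(k/\varepsilon)\big)$, then:*

$$d_\ell(p,\Gamma_\ell)\le2\varepsilon+O\big((\varepsilon/k)^{1/13}\big)$$

*Proof.* Let $R=k/\varepsilon$, so that $2^\ell\le R^{1/4}$. If $\varepsilon\le R^{-1/3}$, the first bound of theorem 2.1 is at most $2R^{-1/12}$. Otherwise $k>R^{2/3}$. Since $m\ge k/2\ell$, the second bound is then at most $2\varepsilon+5\sqrt{2\ell}\,R^{-1/12}$. ∎

### 2.3 Quantum Marginals

Let $\Omega$ now index qubits, and let $\rho=(\rho_\alpha)_{\alpha\in X_k}$ be a family of density matrices. Consistency and the distances $d_r$ are defined as before, with partial traces for marginals and the trace distance $\frac12\|\cdot\|_1$ for total variation.

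**Theorem 2.6.** *Let $\rho$ be $\varepsilon$-consistent with $\varepsilon\le1$. Let $1\le\ell\le k$, $m=\lfloor k/\ell\rfloor$ and $\tau=2\cdot4^\ell/\sqrt m$. There exists a consistent $\ell$-local family of density matrices $\sigma$ such that:*

$$d_\ell(\rho,\sigma)\le\min\big(2\cdot4^\ell\varepsilon,\;\;7\sqrt\varepsilon+9\tau^{1/3}\big)$$

*Proof.* Replace functions by self-adjoint operators, maxima by largest eigenvalues, and characters by non-trivial Pauli strings $P$. A current is a collection $c_{\alpha P}$, for $P$ supported in $\alpha$, with $\sum_\alpha c_{\alpha P}=0$. Chapter 1 applies unchanged, because $|\operatorname{tr}(PA)|\le\operatorname{tr}A$ for $A\ge0$. Each region supports fewer than $4^\ell$ strings, which gives the first bound.

For the second, we may assume $\tau\le1$. Sample triples $(\alpha_j,P_j,s_j)$ as in definition 2.2 with $B=2\cdot4^\ell$, and let $S'$ be the union of the supports of the $P_j$. The inequalities (2.1) hold between operators, and $\mathbb E\operatorname{tr}(\rho_SH)\ge\langle\rho,h\rangle-\varepsilon$.

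Cross terms of independent centred operators vanish in expectation, whether or not the operators commute. The two variance computations of proposition 2.4 therefore become:

$$\mathbb E\big[(\Phi-\Psi)^2\,\big|\,(\alpha_j)\big]\le\tau^2\,\mathbf 1\qquad\text{and}\qquad\mathbb E\operatorname{tr}(\rho_{S'}\Psi^2)\le\tau^2\tag{2.4}$$

Let $\eta=\tau^{1/3}$. For self-adjoint $A$, define:

$$R_A=\eta(\eta+iA)^{-1}\qquad\text{and}\qquad g(A)=\mathbf 1-\operatorname{Re}R_A=A^2(\eta^2+A^2)^{-1}$$

Then $R_A$ is a contraction, and $R_\Psi-R_\Phi=\frac i\eta R_\Psi(\Phi-\Psi)R_\Phi$. The Cauchy–Schwarz inequality gives:

$$\big|\operatorname{tr}\rho_S\big(g(\Phi)-g(\Psi)\big)\big|\le\frac1\eta\Big(\operatorname{tr}\big[R_\Phi\rho_SR_\Phi^*\,(\Phi-\Psi)^2\big]\Big)^{1/2}$$

The operator $R_\Phi\rho_SR_\Phi^*$ is positive, has trace at most $1$, and depends only on the $\alpha_j$. By (2.4), the right-hand side has expectation at most $\tau/\eta$.

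The operator $g(\Psi)$ acts on $S'$, lies between $0$ and $\mathbf 1$, and is at most $\Psi^2/\eta^2$. Hence $\mathbb E\operatorname{tr}\rho_Sg(\Psi)\le\varepsilon+\tau^2/\eta^2$.

Let $\Pi$ be the spectral projection of $\Phi$ on $[-\eta,\eta]$, and let $\kappa=\operatorname{tr}\rho_S(\mathbf 1-\Pi)$. Since $\mathbf 1-\Pi\le2g(\Phi)$, the two estimates above give:

$$\mathbb E\kappa\le2\Big(\varepsilon+\frac\tau\eta+\frac{\tau^2}{\eta^2}\Big)\le2\varepsilon+4\tau^{2/3}$$

We conclude as in the gentle measurement lemma [15]. Writing $\rho_S-\Pi\rho_S\Pi=(\mathbf 1-\Pi)\rho_S+\Pi\rho_S(\mathbf 1-\Pi)$, Cauchy–Schwarz shows that this difference has trace norm at most $2\sqrt\kappa$. By (2.1), $0\le H\le2\cdot\mathbf 1$ and $\Pi H\Pi\le(\hat\omega+\eta)\Pi$. Therefore:

$$\operatorname{tr}(\rho_SH)\le\hat\omega+\eta+4\sqrt\kappa$$

Taking expectations yields $\langle\rho,h\rangle-\omega\le\varepsilon+\eta+4\sqrt{2\varepsilon}+8\tau^{1/3}$, which is at most $7\sqrt\varepsilon+9\tau^{1/3}$. ∎

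The case distinction of corollary 2.5 shows that this error tends to $0$ with $\varepsilon$ whenever $\ell\le\frac18\log_2(k/\varepsilon)$.

## Chapter 3. Obstruction

A linear form on $n\times n$ matrices which vanishes in rank one must vanish on the identity. This chapter compares how large $n$ must be for a local family to escape this fact.

Section 1 shows that an $\varepsilon$-consistent family escapes as soon as $\log n$ exceeds about $(k/\varepsilon)\log k$. Sections 2 and 3 show that an exactly consistent family cannot escape once its locality is of order $\log\log n$. Comparing the two gives the following theorem.

**Theorem 3.1** (Obstruction). *Let $\gamma_0=2^{-24}$. There is an absolute constant $C$ with the following property. For all $k\ge3$ and $0<\varepsilon\le1$, there exist an integer $n$ and a $k$-local family $p$ on $\Omega=\mathbb F_2^{n\times n}$ such that:*

1. *every $p_\alpha$ is supported on restrictions of linear forms;*
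2. *the marginals of $p_\alpha$ and $p_{\alpha'}$ on $\alpha\cap\alpha'$ are within distance $\varepsilon$, for all $\alpha,\alpha'\in X_k$;*[^2]
3. *$d_3(p,q)>\gamma_0$ for every $q\in\Gamma_\ell$ with $\ell\ge C\log(k/\varepsilon)$.*

[^2]: This is the usual definition of an $\varepsilon$-almost non-signaling function. It implies $\varepsilon$-consistency, so theorem 2.1 also applies under that definition.

To refute the rounding hypothesis, fix $\varepsilon$ with $\varepsilon'(\varepsilon)\le\gamma_0$, and take $k$ so large that $k^c\ge C\log(k/\varepsilon)+1$.

The theorem also bounds quantum rounding. Indeed, view $p$ as a family of diagonal states. Measuring a consistent quantum family in the computational basis gives a consistent classical family, and does not increase its distance to $p$.

### 3.1 Rank and Scales

Given $k$ and $\varepsilon$, we set:

$$K=k+1,\qquad T=\lceil K/\varepsilon\rceil,\qquad L=\lceil T\log_2K\rceil+1,\qquad n=2^L$$

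In particular $n>K^T$ and $\log L=O(\log(k/\varepsilon))$. The variables $x_M$ are indexed by matrices $M\in\Omega$, and $I$ denotes the identity matrix.

For $\alpha\in X_k$ and $0\le j\le T$, define:

$$V_\alpha=\operatorname{span}(\alpha\cup\{I\}),\qquad W_\alpha^j=\operatorname{span}\{M\in V_\alpha:\operatorname{rank}M\le K^j\}$$

Since $\dim V_\alpha\le K$, every element of $W^j_\alpha$ is a sum of at most $K$ of its generators. Hence:

$$\operatorname{rank}M\le K^{j+1}\qquad\text{for all }M\in W_\alpha^j\tag{3.1}$$

It follows that $I\notin W_\alpha^j$ when $j<T$.

**Definition 3.2.** For $0\le j<T$, let $f$ be uniform among the linear forms on $V_\alpha$ which vanish on $W_\alpha^j$ and satisfy $f(I)=1$. We denote by $p_\alpha^j$ the law of $(f(M))_{M\in\alpha}$, and we let:

$$p_\alpha=\frac1T\sum_{j=0}^{T-1}p_\alpha^j$$

**Proposition 3.3.** *The family $p$ satisfies properties 1 and 2 of theorem 3.1.*

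*Proof.* Property 1 holds by construction. For property 2, let $\beta=\alpha\cap\alpha'$, and call $j<T$ *stable* when $W_\beta^j=W_\beta^{j+1}$. The spaces $W_\beta^j$ increase with $j$ inside $V_\beta$, so at most $K$ indices are unstable.

By (3.1) we have $W_\beta^j\subseteq W_\alpha^j\cap V_\beta\subseteq W_\beta^{j+1}$. For stable $j$, these three spaces coincide. Since $I\in V_\beta$, this gives:

$$(W_\alpha^j\oplus\mathbb F_2I)\cap V_\beta=W_\beta^j\oplus\mathbb F_2I$$

A uniform linear form with prescribed values on a subspace $U\subseteq V_\alpha$ restricts on $V_\beta$ to a uniform linear form with the same prescribed values on $U\cap V_\beta$. Hence the marginal of $p_\alpha^j$ on $\beta$ is $p_\beta^j$, and the same holds for $p_{\alpha'}^j$.

The two mixtures thus agree on $\beta$, except for a fraction of indices which is at most $K/T\le\varepsilon$. ∎

### 3.2 Tests and Batches

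**Definition 3.4.** We consider the following random tests, in which all parameters are uniform and independent.

- A *linearity test* draws $Y,Z\in\Omega$. It fails when $x_Y+x_Z\ne x_{Y+Z}$.
- A *test of type $i$*, for $0\le i\le L$, draws $Y\in\Omega$ and $u,v\in\mathbb F_2^{2^{L-i}}$, and forms $M=uv^{\mathsf T}\otimes I_{2^i}$. It fails when $x_Y\ne x_{Y+M}$. We denote it by $(Y,M)$.

Under $p$, linearity tests never fail. Neither do tests of type $0$, since $M$ then has rank at most one and lies in the span of the queries. A test of type $L$ has $M=I$ with probability $1/4$ and $M=0$ otherwise, so it fails with probability $1/4$.

The next proposition says that no consistent family can imitate these three failure probabilities.

**Proposition 3.5.** *Let $t=\lceil2^{37}\ln(544L)\rceil$ and let $q\in\Gamma_\ell$ with $\ell\ge27t$. If linearity tests and tests of type $0$ fail under $q$ with probability at most $\gamma_0$, then tests of type $L$ fail with probability less than $1/5$.*

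Its proof uses the self-correction of Blum, Luby and Rubinfeld [2]. Comparing exchangeable groups of tests, so that errors only add up along an induction, is a method due to Kalai, Raz and Rothblum [8]. It was adapted to the Hadamard code by Chiesa, Manohar and Shinkar [5].

Fix $q$ and $t$ as in the proposition. An *experiment* draws a random collection of tests involving at most $\ell$ variables, and then draws $x$ from $q_\alpha$, where $\alpha$ is the set of all these variables. Since $q$ is consistent, the outcomes of any subcollection have the same law as if the other tests had not been drawn.

A *batch* consists of $t$ independent tests of the same kind. Its *rate* is the fraction of them which fail.

**Lemma 3.6** (Exchange). *Let $r\in\{1,2\}$ and $0<\theta\le1/2$. Draw $(r+1)t$ independent tests of the same kind, arranged as one batch and $t$ groups of $r$ tests. Let $F$ be the rate of the batch, and let $F'$ be the fraction of groups in which all $r$ tests fail. Then:*

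$$\mathbb P\big(F\le\theta\ \text{ and }\ F'>6(2\theta)^r\big)\le\exp(-2\theta^2t)$$

*Proof.* The law of $x$ depends only on the union of the queries. Permuting the tests uniformly after $x$ has been drawn therefore leaves the law of the experiment unchanged. Condition on everything but this permutation, and let $\bar F$ be the fraction of all tests which fail.

Suppose $\bar F>2\theta$. By Hoeffding's inequality [6], the mean of $t$ values drawn without replacement from a $\{0,1\}$-valued population falls $\theta$ or more below the population mean with probability at most $\exp(-2\theta^2t)$. This bounds the probability that $F\le\theta$.

Suppose $\bar F\le2\theta$, and let $s$ be the smallest integer larger than $6(2\theta)^rt$. Any $s$ given groups fail entirely with probability at most $(2\theta)^{rs}$. The probability that $F'>6(2\theta)^r$ is thus at most:

$$\binom ts(2\theta)^{rs}\le\Big(\frac{\mathrm e\,t\,(2\theta)^r}{s}\Big)^s\le2^{-s}\le2^{-24\theta^2t}\le\exp(-2\theta^2t)$$

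The bound holds in both cases. ∎

### 3.3 Propagation

Let $\eta=2^{-12}$ and $\eta_*=2^{-19}$. Consider an experiment made of a linearity batch of rate $F_*$ and an independent batch of type $i$ of rate $F_i$. We define:

$$\pi_i=\mathbb P(F_*\le\eta_*\ \text{ and }\ F_i>\eta)$$

**Lemma 3.7.** *For $0\le i<L$, one has $\pi_{i+1}\le\pi_i+68\exp(-2\eta_*^2t)$.*

*Proof.* We reduce a test of type $i+1$ to tests of type $i$, twice independently, so that the rate of type $i$ enters squared.

*One reduction.* Let $(Y,M)$ be a test of type $i+1$, with $M=uv^{\mathsf T}\otimes I_{2^{i+1}}$. Let $e_1,e_2$ be the standard basis of $\mathbb F_2^2$, and put $a_\nu=u\otimes e_\nu$ and $b_\nu=v\otimes e_\nu$. Then:

$$M=(a_1b_1^{\mathsf T}+a_2b_2^{\mathsf T})\otimes I_{2^i}$$

For each $\nu\in\{1,2\}$, draw fresh uniform vectors $y,z$ and expand:

$$a_\nu b_\nu^{\mathsf T}=(a_\nu+y)(b_\nu+z)^{\mathsf T}+(a_\nu+y)z^{\mathsf T}+y(b_\nu+z)^{\mathsf T}+yz^{\mathsf T}$$

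Each term is a product of two independent uniform vectors. We obtain $M=N_1+\dots+N_8$, where each $N_w$, conditionally on $(Y,u,v)$, is distributed as the matrix of a test of type $i$.

Draw a fresh uniform $Y'\in\Omega$. The reduction consists of ten tests:

- the eight tests $(Y'+N_1+\dots+N_{w-1},\,N_w)$ of type $i$, for $1\le w\le8$;
- the two linearity tests with parameters $(Y,\,Y'+M)$ and $(Y+M,\,Y')$.

Each has the distribution of definition 3.4. For each of the first eight, this remains true conditionally on $(Y,u,v)$.

If the first eight pass, then $x_{Y'}=x_{Y'+M}$. If the last two pass, then $x_Y+x_{Y'+M}$ and $x_{Y+M}+x_{Y'}$ both equal $x_{Y+Y'+M}$. Hence $(Y,M)$ passes whenever all ten tests do.

*Two reductions.* Attach to $(Y,M)$ two reductions drawn with independent randomness. If $(Y,M)$ fails, then either one of the $4$ linearity tests fails, or both reductions contain a failing test of type $i$.

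There are $64$ ways to choose one test of type $i$ in each reduction. Each choice gives two independent tests. Indeed, they are independent given $(Y,u,v)$, and their conditional laws do not depend on $(Y,u,v)$.

*The experiment.* Draw independently a linearity batch, a batch of type $i$, and a batch of type $i+1$ whose tests each carry two reductions. These use at most $3t$, $2t$ and $22t$ variables respectively, hence at most $\ell$ in total. The previous paragraph gives:

$$F_{i+1}\le\sum_{a=1}^{4}F'_a+\sum_{b=1}^{64}F''_b$$

Here $F'_a$ is the failure rate of the $a$-th linearity test over the $t$ repetitions. Likewise, $F''_b$ is the fraction of repetitions in which both tests of the $b$-th choice fail.

Apply lemma 3.6 to each $F'_a$ and the linearity batch, with $r=1$ and $\theta=\eta_*$. Apply it to each $F''_b$ and the batch of type $i$, with $r=2$ and $\theta=\eta$. Outside an event of probability at most $68\exp(-2\eta_*^2t)$, the conditions $F_*\le\eta_*$ and $F_i\le\eta$ then imply:

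$$F_{i+1}\le4\cdot12\,\eta_*+64\cdot24\,\eta^2=\tfrac34\,\eta$$

By consistency, the pairs $(F_*,F_i)$ and $(F_*,F_{i+1})$ have in this experiment the laws which define $\pi_i$ and $\pi_{i+1}$. The lemma follows. ∎

*Proof of proposition 3.5.* By consistency, the expected rate of a batch is the failure probability of a single test. Markov's inequality gives:

$$\mathbb P(F_*>\eta_*)\le\gamma_0/\eta_*=2^{-5}\qquad\text{and}\qquad\pi_0\le\gamma_0/\eta=2^{-12}$$

The choice of $t$ ensures $68L\exp(-2\eta_*^2t)\le1/8$, so lemma 3.7 gives $\pi_L\le2^{-12}+1/8$. Therefore:

$$\mathbb E[F_L]\le\eta+\mathbb P(F_*>\eta_*)+\pi_L\le2^{-12}+2^{-5}+2^{-12}+\tfrac18<\tfrac15$$

which is the claim. ∎

*Proof of theorem 3.1.* Only property 3 remains. Since $\log L=O(\log(k/\varepsilon))$, we may choose $C$ so that $\ell\ge C\log(k/\varepsilon)$ implies $\ell\ge27t$.

Suppose $q\in\Gamma_\ell$ satisfies $d_3(p,q)\le\gamma_0$. Every test involves at most three variables. Under $q$, linearity tests and tests of type $0$ thus fail with probability at most $\gamma_0$, while tests of type $L$ fail with probability at least $1/4-\gamma_0>1/5$. This contradicts proposition 3.5. ∎

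### 3.4 The Hadamard Verifier

Consider a system of equations $\langle A_j,zz^{\mathsf T}\rangle=b_j$ in $N$ unknowns over $\mathbb F_2$. The Hadamard verifier of [1] expects the table of the linear form $M\mapsto\langle M,zz^{\mathsf T}\rangle$. With a bounded number of queries, it checks random instances of the identities:

$$x_Y+x_Z=x_{Y+Z},\qquad x_{\operatorname{diag}u}\,x_{\operatorname{diag}v}=x_{uv^{\mathsf T}},\qquad x_{\sum_js_jA_j}=\sum_js_jb_j$$

A value $x_M$ may be read either directly or as $x_{Y+M}+x_Y$.

For systems which encode the evaluation of a circuit, Chiesa, Manohar and Shinkar [5] proved soundness against consistent families of locality $O(\log^2N)$. Combining our two constructions shows that constant locality does not suffice for general systems, even when the equations fix every unknown.

**Corollary 3.8.** *Let $0<\theta\le1$, and let $\ell\ge3$ be at least the number of queries. There exist an unsatisfiable system in $N$ unknowns, with:*

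$$\log_2\log_2N\le\ell+O(\log(\ell/\theta))$$

*and a consistent $\ell$-local family which the verifier accepts with probability at least $1-\theta$.*

*Proof.* Take the family $p$ of definition 3.2 with $k=\ell$ and $\varepsilon=2^{-\ell-1}\theta$. Theorem 2.1 gives $q\in\Gamma_\ell$ with $d_\ell(p,q)\le\theta$.

Let $N=2n=2^{L+1}$, which satisfies the stated bound, and consider the unsatisfiable system:

$$z_i^2=0\quad(1\le i\le2n),\qquad\sum_{i=1}^nz_iz_{n+i}=1$$

The last equation is represented by the matrix $A_0$ whose upper right block is $I$ and whose other blocks vanish.

Answer a query $M\in\mathbb F_2^{N\times N}$ by the variable indexed by the upper right block of $M$. Applied to $q$, this rule defines a consistent $\ell$-local family.

The block map is linear. It sends diagonal matrices to $0$, sends $uv^{\mathsf T}$ to a matrix of rank at most one, and sends $\sum_js_jA_j$ to $s_0I$. Under $p$, all the checks therefore pass with probability $1$. Under $q$, they pass with probability at least $1-\theta$. ∎
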